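\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\mb}{\bar{\mu}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\gE}{\gamma_{\mathrm E}}

\begin{document}

\title{Coaction maps of regularized holonomies and Stokes matrices in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
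We compute the reduced coaction map of regularized holonomies for meromorphic connections with poles of any order on a compact Riemann surface of any genus. Paths may end at irregular singular points with generic leading term, so Stokes matrices and connection matrices are included. The formula of Alekseev, Naef and Ren for the KZ equation is the case of genus zero and simple poles. At an irregular end point, its series of zeta values is replaced by a logarithm.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with distinct marked points $\infty,z_1,\dots,z_n$. Fix a local coordinate $u_j$ centered at $z_j$ and an integer $m_j\ge0$ for each $j$, and put $\kappa=1/2\pi i$. We study the equation
$$
d\Psi=\cA\Psi,\qquad \cA=\kappa\sum_{k=0}^{m_j}x_{j,k}\,\frac{du_j}{u_j^{k+1}}+\text{holomorphic}\quad\text{near }z_j .
$$
The connection $\cA$ has at most a simple pole at $\infty$. It depends on $2g$ further variables $a_i,b_i$, which describe its periods and the underlying bundle. For $g=0$ and all $m_j=0$, this is the Knizhnik--Zamolodchikov (KZ) equation.

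The \emph{reduced coaction map} $\mb$ acts on a word in these variables by summing over all contractions of two adjacent letters. The nonzero contractions are
\begin{equation}\label{eq:odot}
x_{j,k}\odot x_{j,l}=x_{j,k+l}\quad(k+l\le m_j),\qquad a_i\odot b_i=1,\qquad b_i\odot a_i=-1 .
\end{equation}
For simple poles, this map encodes the graded Goldman bracket and Turaev cobracket \cite{Mas,AKKN}. On functions of matrices it is a second order differential operator. It therefore also acts on Stokes data, which are not power series in the $x_{j,k}$.

Alekseev, Naef and Ren \cite{ANR} computed $\mb$ on regularized holonomies of the KZ equation, starting from the generalized pentagon equation of \cite{ANR0}. For the KZ associator, the resulting equation and its variants have since been related to the double shuffle and Kashiwara--Vergne equations \cite{Kuno,HR,KM}. In higher genus, Hain \cite{Hain} obtained Kashiwara--Vergne solutions from Hodge theory, and Taniguchi \cite{Ta1,Ta2} obtained them from the monodromy of the connection of Enriquez \cite{En2}. These results concern regular singularities. For irregular singularities, the Poisson geometry of Stokes data is described by Boalch \cite{Bo1,Bo2}, and a quantization is studied by Xu \cite{Xu}. We know of no formula for the coaction in that setting.

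Here we give one formula for all genera and all orders of poles. Consider a path $\gamma$ from a tangential base point $(z_p,v)$ to a tangential base point $(z_q,v')$. Its regularized holonomy $H=H(\gamma)$ is the ratio of the normalized solutions at the two ends. The leading coefficients of $\cA$ at these ends are
$$
y=\kappa\,v^{-m_p}x_{p,m_p},\qquad y'=\kappa\,(v')^{-m_q}x_{q,m_q}.
$$
Let $\epsilon_l$ be the sign of the $l$-th self-intersection of $\gamma$, and let $\gamma_l$ be the path obtained by erasing the loop that it cuts off. With $\psi=\Gamma'/\Gamma$ and $\gE$ the Euler constant, put
\begin{equation}\label{eq:r}
r_0(y)=\kappa\bigl(\gE+\psi(1+y)\bigr),\qquad
r_m(y)=\kappa\bigl(\gE+\log y\bigr)\quad(m\ge1),
\end{equation}
where $\log$ is the principal branch.

\begin{Th}\label{Th:intro1}
Let $p\neq q$, and let the variables be matrices which are admissible at both ends of $\gamma$ (Definition \ref{def:adm}). Then
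\begin{equation}\label{eq:intro}
\mb(H)=H\,r_{m_p}(y)+\rot(\gamma)H-r_{m_q}(-y')\,H+\sum_l\epsilon_lH(\gamma_l)-d^L_pH-d^R_qH .
\end{equation}
Here $d^L_p$ and $d^R_q$ are the Fox derivatives with respect to the residues $x_{p,0}$ and $x_{q,0}$, and $\rot(\gamma)$ is the rotation number of Section \ref{sub:hol}.
\end{Th}

Theorem \ref{Th:main} gives the full statement, which also covers $p=q$. Admissibility is the usual condition for the existence of normalized solutions: non-resonance at a simple pole, and a generic leading term at a multiple pole. It is imposed after adding a trivial summand to the connection. We also take the $b_i$ small. Nothing is assumed at poles other than the two end points.

Since $r_0(y)=-\kappa\sum_{k\ge2}\zeta(k)(-y)^{k-1}$, Theorem 1.1 of \cite{ANR} is the case $g=0$, $m_j=0$, $v=v'=1$. For simple poles in higher genus, \eqref{eq:intro} is an explicit version, for open paths, of the compatibility with Goldman--Turaev operations that follows from \cite{Ta1,Ta2}. The main new case is that of irregular end points. It contains the following formula for Stokes matrices.

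\begin{Th}\label{Th:intro2}
Let $m=m_p\ge1$, and let the variables be admissible at $(z_p,v)$. Let $S$ be the Stokes matrix comparing the normalized solutions at $(z_p,v)$ and $(z_p,e^{i\pi/m}v)$. Then
$$
\mb(S)=\frac1{2\pi i}\,[S,\log y]+\frac{m+1}{2m}\,S-d^L_pS-d^R_pS .
$$
\end{Th}

The proof does not use a pentagon equation. We apply Stokes' theorem to pairs of points on the path, as Alekseev and Naef \cite{AN} did for closed loops in genus zero. The form to be integrated is a Cauchy kernel on the Schottky cover. It is a version of the $r$-matrix of Enriquez \cite{En1}, and identity \eqref{eq:fay} below is of the same kind as the Fay identities in \cite{DS}. The functions \eqref{eq:r} come from the asymptotics of a Cauchy integral at the end points.

Two questions are left open. We do not treat end points with a degenerate leading term, where normalized solutions no longer form a holomorphic family. We also do not prove a converse, that is, we do not decide whether the coaction equation implies the pentagon equation.

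Section 2 introduces the connection and its holonomies, and Section 3 the Fox pairing and the coaction map. The main results are stated in Section 4. Section 5 contains the proof of Theorem \ref{Th:main}.

\section{Connections and regularized holonomies}

\subsection{The connection}\label{sub:conn}

Choose disjoint oriented smooth simple closed curves $\fA_1,\dots,\fA_g$ on $\Sigma$ which avoid the marked points and have connected complement $D$. Gluing copies of $D$ along a tree gives the Schottky cover $\Omega\to\Sigma$. Its deck group is free on generators $T_1,\dots,T_g$. We regard $D$, with its marked points, as a domain in $\Omega$ with oriented boundary $\sum_i(\fA_i-T_i\fA_i)$.

Let $\cE=\{a_i,b_i,x_{j,k}\}$, let $A=\C\langle\langle\cE\rangle\rangle$, and let $A_b=\C\langle\langle b_1,\dots,b_g\rangle\rangle$. Define a homomorphism $\chi$ from the deck group to $A_b^\times$ by $\chi(T_i)=e^{b_i}$.

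Let $M=\prod_{d\ge0}M_d$, with $\dim M_d<\infty$, be a left $A_b$-module in which each $b_i$ raises the degree by one. An $M$-valued meromorphic one-form $\phi$ on $\Omega$ is \emph{equivariant} if $\phi(Tz)=\chi(T)\cdot\phi(z)$ for all $T$. Its \emph{periods} are its integrals over the $\fA_i$.

\begin{Lemma}\label{lem:cousin}
There is a unique equivariant form with prescribed periods, with prescribed principal parts at finitely many points of $D\setminus\{\infty\}$, with at most a simple pole at $\infty$, and with no other poles in $\overline D$.
\end{Lemma}

\begin{proof}
It suffices to treat the finite dimensional quotients $M/M_{>d}$. The flat bundle $E$ defined by such a module is an iterated extension of trivial line bundles. Hence $H^1(\Sigma,E\otimes K_\Sigma(\infty))=0$. Thus principal parts can be prescribed freely, and $H^0(\Sigma,E\otimes K_\Sigma(\infty))$ is an exact functor of the module. The period map on this space is bijective for the trivial module, and so in general by the five lemma.
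\end{proof}

Put $\td(t)=t/(e^t-1)$. We apply the lemma to $M=A$ with the adjoint action.

\begin{Def}
The connection $\cA$ is the equivariant form with principal parts $\kappa\sum_kx_{j,k}u_j^{-k-1}du_j$ at the points $z_j$ and with periods $\hat a_i=\td(\ad_{b_i})a_i$.
\end{Def}

For simple poles this is, up to conventions, the connection of \cite{En2} in one variable. The form $\cA$ is a Lie series, and it is linear in the $a_i$ and $x_{j,k}$.

The series in the $b_i$ given by Lemma \ref{lem:cousin} converge on small matrices. Indeed, small matrices $b_i$ define a small deformation of a trivial bundle. By Grauert's theorem, $H^1$ still vanishes, the period map is still bijective, and the solution is holomorphic in the $b_i$. By uniqueness, its Taylor series is the formal solution. In the same way, solutions depend holomorphically on the positions of the poles.

\subsection{Normalized solutions}\label{sub:norm}

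A tangential base point is a pair $(z_p,v)$ with $v\in\C^\times$. Write $u=u_p/v$ and $m=m_p$, so that $\cA=(yu^{-m-1}+\cdots)\,du$. For $X\in\Mat_N(\C)^\cE$, let $y_1,\dots,y_N$ be the eigenvalues of $y$.

\begin{Def}\label{def:adm}
The tuple $X$ is \emph{admissible} at $(z_p,v)$ if the $b_i$ are sufficiently small and
\begin{itemize}
\item for $m=0$, no two of the numbers $0,y_1,\dots,y_N$ differ by a nonzero integer;
\item for $m\ge1$, the numbers $0,y_1,\dots,y_N$ have distinct imaginary parts.
\end{itemize}
\end{Def}

We use the following classical facts (see \cite{BJL,JMU} and \cite[Section 3]{Bo1}). If $m=0$, there is a unique solution $\Psi_p=F(u)\,u^y$ with $F$ holomorphic and $F(0)=1$.

If $m\ge1$, let $\pi_\alpha$ be the spectral projectors of $y$. There is a unique formal solution $\hat F\sum_\alpha\pi_\alpha e^{q_\alpha}$ with $\hat F\in1+u\Mat_N(\C)[[u]]$ and
$$
q_\alpha=-\frac{y_\alpha}{m}\,u^{-m}+\sum_{k=1}^{m-1}q_{\alpha,k}u^{-k}+\lambda_\alpha\log u .
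$$
For small $\epsilon_0>0$, there is a unique solution $\Psi_p=F\sum_\alpha\pi_\alpha e^{q_\alpha}$ such that $F$ is asymptotic to $\hat F$ on the sector
\begin{equation}\label{eq:sector}
|\arg u|\le\frac{\pi}{2m}+\epsilon_0 .
\end{equation}

In both cases $\Psi_p$ is holomorphic in $X$, and the asymptotics are locally uniform in $X$. Because $0$ is included in Definition \ref{def:adm}, all of this also holds for tuples of size $N+1$ near $X\oplus0$.

\subsection{Holonomies and rotation numbers}\label{sub:hol}

Let $(z_q,v')$ be a second base point, with coordinate $u'=u_q/v'$ and normalized solution $\Psi_q$. If $p=q$, we assume that $\varphi=\arg(v'/v)$ lies in $(0,2\pi)$.

A \emph{path} is a smooth immersion $\gamma:[0,1]\to\Sigma$ with $u(\gamma(t))=t$ near $0$ and $u'(\gamma(t))=1-t$ near $1$. Its interior avoids the marked points, and its only self-intersections are finitely many transverse double points $\gamma(t_l)=\gamma(s_l)$, with $t_l<s_l$. The sign $\epsilon_l$ is the orientation of the frame $(\dot\gamma(t_l),\dot\gamma(s_l))$.

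The lift of $\gamma$ starting at $z_p\in D$ ends at some point $Tz_q$. Continuing both solutions along this lift, we put
$$
H(\gamma)=\Psi_q(T^{-1}z)^{-1}\,\chi(T)^{-1}\,\Psi_p(z).
$$
This is independent of $z$, and depends only on the homotopy class of $\gamma$ relative to its two end segments.

To define rotation numbers, assign a one-form $\nu_u$ to each local coordinate $u$ on $\Sigma$. We require it to be holomorphic except for at most a simple pole at $\infty$, and to satisfy $\nu_{\tilde u}=\nu_u-\kappa\,d\log(d\tilde u/du)$. Then
\begin{equation}\label{eq:rot}
\rot(\gamma)=\int_\gamma\bigl(\kappa\,d\log du(\dot\gamma)+\nu_u\bigr)\in\C
\end{equation}
does not depend on coordinates. We normalize $\nu$ by $\rot(\fA_i)=0$ for all $i$.

Two such assignments differ by a holomorphic differential with zero periods, so $\nu$ is unique. It is the form used in the framed connection of \cite{Ta2}, and its existence is also part of Proposition \ref{prop:kernel}. For $g=0$ we have $\nu_z=0$ in the affine coordinate, so for $v=v'$ we get the usual rotation number of a plane curve.

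\section{Fox pairings and coaction maps}

\subsection{Power series}

Let $\varepsilon$ be the counit of $A$. We write $f\mapsto f^*$ for the antipode, the anti-automorphism with $e^*=-e$ for $e\in\cE$. The Fox derivatives are defined by
$$
f=\varepsilon(f)+\sum_e(d^L_ef)\,e=\varepsilon(f)+\sum_ee\,(d^R_ef).
$$
We write $d^L_j$ and $d^R_j$ when $e=x_{j,0}$. The contraction \eqref{eq:odot} gives a Fox pairing and a reduced coaction map, in the terminology of \cite{Mas,ANR}:
$$
\rho(f,h)=\sum_{e,e'}d^L_ef\,(e\odot e')\,d^R_{e'}h,\qquad
\mb(e_1\cdots e_k)=\sum_{i=1}^{k-1}e_1\cdots(e_i\odot e_{i+1})\cdots e_k .
$$
The definitions imply
\begin{gather}
d^L_e(fh)=f\,d^L_eh+d^L_ef\,\varepsilon(h),\qquad d^R_e(fh)=d^R_ef\,h+\varepsilon(f)\,d^R_eh,\label{eq:fox}\\
\mb(fh)=\mb(f)h+f\mb(h)+\rho(f,h),\label{eq:prod}\\
\mb(f^*)=-\mb(f)^*,\qquad \rho(f,h)^*=-\rho(h^*,f^*).\label{eq:star}
\end{gather}
Both $\mb$ and $\rho$ vanish on $A_b$. For $\chi=\chi(T)$ and $\varepsilon(f)=0$, it follows that
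\begin{equation}\label{eq:conj}
\begin{split}
\rho(\chi f\chi^{-1},h)&=\chi\rho(f,h)-\chi f\chi^{-1}\rho(\chi,h),\\
\mb(\chi f\chi^{-1})&=\bigl(\chi\mb(f)+\rho(\chi,f)-\chi\rho(f,\chi)\bigr)\chi^{-1}.
\end{split}
\end{equation}

\begin{Lemma}\label{lem:ahat}
We have $\mb(\hat a_i)=1$ and $\rho(\hat a_i,\hat a_k)=-\delta_{ik}\hat a_i$.
\end{Lemma}

\begin{proof}
The pairing vanishes for $i\ne k$, so we drop the index. The two contractions in $b^kab^l$ cancel when $k,l\ge1$. Hence $\mb(\hat a)=(\td(-b)-\td(b))/b=1$.

Next, $d^R_a\hat a=\td(-b)$, so $\rho(e^b,\hat a)=-e^b$. Also $\rho([b,a],\hat a)=b\,d^R_b\hat a+a\,d^R_a\hat a=\hat a$. Apply $\rho(\cdot,\hat a)$ to the identity $e^b\hat ae^{-b}-\hat a=[b,a]$. By \eqref{eq:conj}, we get $(e^b-1)(\rho(\hat a,\hat a)+\hat a)=0$, and $A$ has no zero divisors.
\end{proof}

\subsection{Functions of matrices}

Fix $X\in\Mat_N(\C)^\cE$. Let $f$ be a germ at $X\oplus0$ of a holomorphic map $\Mat_{N+1}(\C)^\cE\to\Mat_{N+1}(\C)$ which is equivariant under conjugation. For column vectors $\xi_e$ and row vectors $\eta_e$, equivariance under $\mathrm{diag}(1,\dots,1,t)$ gives an expansion
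$$
f\left(\begin{pmatrix}X_e&\xi_e\\ \eta_e&0\end{pmatrix}_{e\in\cE}\right)=
\begin{pmatrix}f(X)+\sum_{e,e'}L_{e,e'}(\xi_e\eta_{e'})&\ \sum_e(d^L_ef)\,\xi_e\\[2pt]
\sum_e\eta_e\,(d^R_ef)&\ \varepsilon(f)+O(2)\end{pmatrix}+O(3).
$$
Here $O(k)$ denotes terms of order at least $k$ in $(\xi,\eta)$. This expansion defines $N\times N$ matrices $f(X)$, $d^L_ef$, $d^R_ef$, a number $\varepsilon(f)$, and linear endomorphisms $L_{e,e'}$ of $\Mat_N(\C)$. We usually write $f$ for $f(X)$.

\begin{Def}
The reduced coaction of the germ $f$ is $\mb(f)=\sum_{e,e'}L_{e,e'}\bigl((e\odot e')(X)\bigr)$.
\end{Def}

We define $\rho$ by the same formula as before, and put $f^*(X)=f(-X^{\mathsf T})^{\mathsf T}$. On words, these definitions agree with the previous ones. Rules \eqref{eq:fox}--\eqref{eq:conj} hold for germs, as one sees by multiplying and transposing block matrices. A scalar germ has zero Fox derivatives and a scalar coaction.

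For admissible $X$, the functions $\cA(z)$, $\Psi_p(z)$, $\pi_\alpha$ and $H$ are such germs. They satisfy $\varepsilon(\Psi_p)=\varepsilon(H)=1$ and $\varepsilon(\cA)=\varepsilon(\pi_\alpha)=0$.

The Fox derivatives in \eqref{eq:intro} can be absorbed by multiplying $H$ on both sides. Put $\ell_p=x_{p,0}$ if $m_p=0$, and let $\ell_p=\pi_\alpha$ be any one of the projectors if $m_p\ge1$. Define $\ell_q$ in the same way, with projector $\pi_\beta$.

\begin{Lemma}\label{lem:frame}
We have
$$
\mb(\ell_qH\ell_p)=\ell_q\bigl(\mb(H)+d^L_pH+d^R_qH\bigr)\ell_p+\ell_q\,d^R_q\ell_p .
$$
The last term is $x_{p,0}$ if $p=q$ and $m_p=0$, and is zero otherwise.
\end{Lemma}

\begin{proof}
By \eqref{eq:fox} and \eqref{eq:prod}, it is enough to check that
$$
\mb(\ell_p)=\mb(\ell_q)=0,\qquad\rho(f,\ell_p)=(d^L_pf)\,\ell_p,\qquad\rho(\ell_q,f)=\ell_q\,d^R_qf .
$$
This is clear at a simple pole. If $m=m_p\ge1$, then $\pi_\alpha$ depends only on $x=x_{p,m}$. Since $x\odot x=0$, we get $\mb(\pi_\alpha)=0$. Further, $x\pi_\alpha=s\pi_\alpha$ for a scalar germ $s$ with $s(X)\ne0$. Hence $s\,\rho(f,\pi_\alpha)=\rho(f,x)\pi_\alpha=(d^L_pf)\,x\pi_\alpha$, and we divide by $s$. The argument at $q$ is the same.
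\end{proof}

\section{Main results}

\subsection{The coaction formula}

When both ends of the path lie at the same pole, they contribute an additional term $c$. We put $c=0$ for $p\ne q$.

For $p=q$, let $H_+$ and $H_-$ be the holonomies of the two short paths from $(z_p,v)$ to $(z_p,v')$. The first turns counterclockwise about $z_p$ by $\varphi$, and the second turns clockwise by $2\pi-\varphi$. If $m_p=0$, then $H_+=(v'/v)^{\kappa x}$ with $x=x_{p,0}$, and we put
\begin{equation}\label{eq:c0}
c=\frac{H_+}{e^x-1}-\frac1x .
\end{equation}
At irregular end points, introduce the angles
\begin{equation}\label{eq:theta}
\theta_\alpha=\frac{\arg y_\alpha}{2m_p},\qquad\theta'_\beta=\frac{\arg(-y'_\beta)}{2m_q},
\end{equation}
with arguments in $(-\pi,\pi)$. If $p=q$ and $m_p\ge1$, we put
\begin{equation}\label{eq:c1}
c=\sum_{\varphi+\theta'_\beta-\theta_\alpha>2\pi}\pi_\beta H_-\pi_\alpha\ -\sum_{\varphi+\theta'_\beta-\theta_\alpha<0}\pi_\beta H_+\pi_\alpha .
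\end{equation}

\begin{Th}\label{Th:main}
Let $g,m_1,\dots,m_n\ge0$ be arbitrary. Let $\gamma$ be a path from $(z_p,v)$ to $(z_q,v')$, and let $X$ be admissible at both base points. Then $H=H(\gamma)$ satisfies
\begin{equation}\label{eq:main}
\begin{split}
\mb(H)={}&H\,r_{m_p}(y)+\rot(\gamma)H-r_{m_q}(-y')\,H\\
&+\sum_l\epsilon_lH(\gamma_l)-d^L_pH-d^R_qH+c .
\end{split}
\end{equation}
\end{Th}

The proof is given in Section 5. Theorem \ref{Th:intro1} is the case $p\ne q$.

\begin{Rem}
As $v'\to v$ with $\varphi\to0$, the term \eqref{eq:c0} tends to $1/(e^x-1)-1/x$. This is the function $r_{\rm AM}(x)$ of \cite{ANR}. It should be added to the coaction formula for loops in \cite[Section 4.1]{ANR}, which is obtained there by setting $p=q$. Indeed, a small contractible counterclockwise loop has $H=1$ and rotation number $1/2$, and $r_0(\kappa x)+\frac12-r_0(-\kappa x)=-r_{\rm AM}(x)$.
\end{Rem}

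\subsection{End points at simple poles}

If $m_p=m_q=0$, then $H$ is a series in $A$. In this case the end point terms can be removed altogether.

\begin{Cor}
Let $m_p=m_q=0$, with $g$ and the other $m_j$ arbitrary. Then \eqref{eq:main} holds in $A$. If $p\ne q$, the series $\widehat H(\gamma)=\Gamma(-y')^{-1}H(\gamma)\,\Gamma(y)^{-1}$ satisfy
$$
\mb\bigl(\widehat H(\gamma)\bigr)=\rot(\gamma)\,\widehat H(\gamma)+\sum_l\epsilon_l\,\widehat H(\gamma_l).
$$
In particular, $e^{t\mb}\,\widehat H(\gamma)=e^{t\,\rot(\gamma)}\widehat H(\gamma)$ for an embedded path.
\end{Cor}

\begin{proof}
Expand \eqref{eq:main} at $X=0$. No nonzero noncommutative polynomial vanishes on matrices of all sizes, so the identity holds in $A$.

For $x=x_{j,0}$ and a series $f$ in one variable, \eqref{eq:prod} gives $\mb(h\,xf(x))=\mb(hx)f(x)+h\,xf'(x)$, and similarly on the left. Apply this to $\Gamma(y)^{-1}=y/\Gamma(1+y)$ and to $\Gamma(-y')^{-1}$, and use Lemma \ref{lem:frame}. The derivatives of the Gamma factors cancel the two functions $\psi$, and the two Euler constants cancel each other.
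\end{proof}

\subsection{Stokes matrices and connection matrices}

\begin{proof}[Proof of Theorem \ref{Th:intro2}]
Here $p=q$, $v'=e^{i\pi/m}v$ and $S=H_+$. In this normalization, $S$ has diagonal entries $e^{i\pi\lambda_\alpha/m}$. We have $y'=-y$, so the end point terms add up to $\kappa[S,\log y]$.

The short path is embedded. Its tangent vector turns by $\pi+\pi/m$, and $\nu_u$ is holomorphic near $z_p$. Hence its rotation number is $(m+1)/2m$. Finally, $|\theta'_\beta-\theta_\alpha|<\pi/m=\varphi$, so both sums in \eqref{eq:c1} are empty.
\end{proof}

\begin{Ex}
Let $g=0$, with a double pole at $z_p=0$ and a simple pole at $z_q=1$. Take $v=1$, $v'=-1$ and the straight path. Let $N=1$ and let both residues vanish, so that $H=e^{-y}$. The derivatives in Section 3.2 reduce to triangular $2\times2$ systems. With $E_1(y)=\int_y^\infty e^{-t}\,dt/t$, they give
$$
\mb(H)=-d^L_pH-\kappa E_1(y),\qquad d^R_qH=\kappa\,e^{-y}(\gE+\log y)+\kappa E_1(y).
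$$
This agrees with \eqref{eq:main}, since $\rot(\gamma)=0$ and $r_0(0)=0$.
\end{Ex}

\section{Proof of Theorem \ref{Th:main}}

We first express the Fox pairing and the coaction of $\cA$ through a Cauchy kernel. Next we compute the contribution of each end point. Stokes' theorem then gives the formula.

\subsection{The Cauchy kernel}

Apply Lemma \ref{lem:cousin} to $M=A_b$ with left multiplication. Let $\omega_i$ be the form with periods $\delta_{ik}$ and no poles in $D\setminus\{\infty\}$. For $w\in D$, let $G(z,w)$ be the form in $z$ with zero periods and a simple pole of residue $\kappa$ at $z=w$. By the residue theorem its residue at $\infty$ is $-\kappa$. It is holomorphic in $w$ for $w\neq z$, including at $w=\infty$, where the two poles cancel.

Expand $G(z,w)=\sum_kG_{j,k}(z)\,u_j(w)^k$ near $w=z_j$. Comparing principal parts and periods, we get
$$
\cA=\sum_i\ad(\omega_i)\,\hat a_i+\sum_{j,k}\ad(G_{j,k})\,x_{j,k}.
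$$
Hence $d^L_{a_i}\cA=\omega_i\,\td(b_i)$, and
\begin{equation}\label{eq:dA}
\rho(\cA,e^{b_i})=\omega_i,\qquad d^R_{x_{j,k}}\cA=G_{j,k}^* .
\end{equation}

Now continue $G$ in $w$ out of $D$ across $\fA_i$. The period over a contour pushed ahead of $w$ stays zero, so the period over $\fA_i$ becomes $-1$. For such $w$ we have $T_iw\in D$. The forms $G(z,w)+\omega_i(z)$ and $G(z,T_iw)e^{b_i}$ then have the same principal parts and periods, so they are equal. This relation extends $G$ meromorphically to $\Omega\times\Omega$. By \eqref{eq:dA} and \eqref{eq:fox}, for every $T$ and $\chi=\chi(T)$ we obtain
\begin{equation}\label{eq:Gmon}
G(Tz,w)=\chi\,G(z,w),\qquad G(z,Tw)=\bigl(G(z,w)+\rho(\cA(z),\chi)\bigr)\chi^{-1}.
\end{equation}
Put $G^*(w,z)=G(w,z)^*$. This is a one-form in $w$. By \eqref{eq:star},
\begin{equation}\label{eq:G*mon}
G^*(Tw,z)=G^*(w,z)\chi^{-1},\qquad G^*(w,Tz)=\chi\,G^*(w,z)-\rho(\chi,\cA(w)).
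\end{equation}

Define a one-form on $\Omega\times\Omega$ by
$$
K(z,w)=G(z,w)+G^*(w,z).
$$
Let $u$ be a local coordinate on $\Sigma$. Near the divisor $z=Tw$, and away from the translates of $\infty$, we have
\begin{equation}\label{eq:Kpole}
K=\kappa\,\chi(T)\,d\log\bigl(u(z)-u(w)\bigr)+\text{holomorphic}.
\end{equation}
Let $K_u$ be the restriction of $K-\kappa\,d\log(u(z)-u(w))$ to the diagonal $z=w$.

\begin{Prop}\label{prop:kernel}
The form $K$ is closed, and
\begin{gather}
\rho\bigl(\cA(z),\cA(w)\bigr)=G(z,w)\,\cA(w)+\cA(z)\,G^*(w,z),\label{eq:fay}\\
\mb(\cA)+K_u=\nu_u .\label{eq:diag}
\end{gather}
In \eqref{eq:fay}, both sides are bidifferentials, that is, $dz$ and $dw$ commute.
\end{Prop}

\begin{proof}
Each statement follows from the uniqueness in Lemma \ref{lem:cousin}. Let $\fA_k'$ be the curve $\fA_k$ pushed slightly into $D$. By the construction of $G$, for $z\in\fA_i$ and $w\in\fA'_k$ we have
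\begin{equation}\label{eq:per}
\oint_{z\in\fA_i}G(z,w)=0,\qquad\oint_{w\in\fA_k'}G^*(w,z)=-\delta_{ik}.
\end{equation}

\emph{Closedness.} Fix a generic $w\in D$ and regard $dK$ as a form in $z$. It is equivariant by \eqref{eq:Gmon} and \eqref{eq:G*mon}. By \eqref{eq:Kpole} it has no pole at $z=w$, and it has at most a simple pole at $\infty$. Its periods vanish, because $G$ has zero periods and $G^*(w,z)$ is a single-valued function of $z\in\Omega$. Hence $dK=0$.

\emph{Identity \eqref{eq:fay}.} Let $E(z,w)$ be the left hand side minus the right hand side. Equations \eqref{eq:conj}, \eqref{eq:Gmon} and \eqref{eq:G*mon} give $E(Tz,w)=\chi(T)E(z,w)$. Since $\cA^*=-\cA$, equation \eqref{eq:star} gives $E(z,w)^*=-E(w,z)$.

The two poles on the right hand side at $z=w$ cancel. By \eqref{eq:dA}, the principal part of the left hand side at $z=z_j$ is
$$
\kappa\sum_{k+l\le m_j}x_{j,k+l}\,G^*_{j,l}(w)\,u_j^{-k-1}du_j .
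$$
This is also the principal part of $\cA(z)G^*(w,z)$. Thus, in each variable, $E$ has at most simple poles at the translates of $\infty$ and no other poles.

By \eqref{eq:per} and Lemma \ref{lem:ahat},
$$
\oint_{z\in\fA_i}\oint_{w\in\fA_k'}E=\rho(\hat a_i,\hat a_k)+\delta_{ik}\hat a_i=0 .
$$
So $\bigl(\oint_{z\in\fA_i}E\bigr)^*$ is an equivariant form in $w$ with zero periods, and it vanishes. Hence $E$ has zero periods in $z$, and $E=0$.

\emph{Identity \eqref{eq:diag}.} Put $\tilde\nu_u=\mb(\cA)+K_u$. Under a change of coordinate it transforms as required of $\nu_u$. It is regular at each $z_j$, because $\mb$ vanishes on letters, and it has at most a simple pole at $\infty$. Equations \eqref{eq:Gmon} and \eqref{eq:G*mon} give
$$
K(Tz,Tw)=\bigl(\chi K(z,w)-\rho(\chi,\cA(w))+\chi\rho(\cA(z),\chi)\bigr)\chi^{-1}.
$$
Comparing with \eqref{eq:conj}, we see that $\tilde\nu_u$ is equivariant for the adjoint action.

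Integrate $K$ over the loop in $\fA_i\times\fA_i'$ on which $z$ and $w$ move in parallel. Since $K$ is closed, the result is $-1$ by \eqref{eq:per}. Let $\fA_i'$ tend to $\fA_i$, and add $\oint_{\fA_i}\mb(\cA)=\mb(\hat a_i)=1$. This gives
$$
\oint_{\fA_i}\bigl(\kappa\,d\log du(\dot\fA_i)+\tilde\nu_u\bigr)=0 .
$$
The form $\tilde\nu_u-\varepsilon(\tilde\nu_u)$ does not depend on $u$, is equivariant, and has zero periods. Hence it vanishes. Thus $\tilde\nu_u$ is scalar and has all the defining properties of $\nu_u$.
\end{proof}

By the convergence established in Section \ref{sub:conn}, these identities also hold for matrices with small $b_i$. From now on we work at the given tuple $X$.

\subsection{Integration from a singular point}

At an end point which is a simple pole, both sides of \eqref{eq:main} are holomorphic in the residue, and the admissible residues form a connected open set. We may therefore assume that this residue is invertible and has small norm. Put
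$$
\Psi(z)=\Psi_p(z)\,\ell_p,\qquad\Phi(z)=\ell_q\,\Psi_q(T^{-1}z)^{-1}\chi(T)^{-1}.
$$
Then $d\Psi=\cA\Psi$, $d\Phi=-\Phi\cA$ and $\Phi\Psi=\ell_qH\ell_p$.

Let $f$ be a matrix valued meromorphic one-form near $z_p$. If $m_p=0$, we put
$$
\int_p^zf\Psi=\Bigl(\oint_{|u|=\delta_0}f\Psi\Bigr)(e^{x_{p,0}}-1)^{-1}+\int_{u=\delta_0}^zf\Psi .
$$
Here the small circle runs counterclockwise from $u=\delta_0$. This is the usual integral when $f$ is holomorphic at $z_p$. If $m_p\ge1$, we integrate along a path in the sector \eqref{eq:sector} which leaves $z_p$ along the ray $\arg u=\theta_\alpha$. On that ray, $\Psi=F\pi_\alpha e^{q_\alpha}$ decays exponentially.

At the other end, if $m_q=0$, we put
$$
\int_z^q\Phi f=\int_z^{u'=\delta_1}\Phi f+(1-e^{-x_{q,0}})^{-1}\oint_{|u'|=\delta_1}\Phi f .
$$
If $m_q\ge1$, we end along the ray $\arg u'=\theta'_\beta$, on which $\Phi$ decays exponentially.

These chains have no boundary at the poles. More precisely, $\int_p^zdh=h(z)$ if $h$ has monodromy $h\mapsto he^{x_{p,0}}$ in the first case, or if $h$ decays along the ray in the second. This applies to $h=d^R_e\Psi$, which is a holomorphic function times $u^y$ in the first case and equals $d^R_e(F\pi_\alpha)e^{q_\alpha}$ in the second. The same holds for $d^L_e\Phi$ at the other end. By \eqref{eq:fox},
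\begin{equation}\label{eq:dint}
d^R_e\Psi(z)=\int_p^z(d^R_e\cA)\,\Psi,\qquad d^L_e\Phi(z)=\int_z^q\Phi\,(d^L_e\cA).
\end{equation}

\subsection{End point terms}

Let $z$ lie on the first or the last straight segment of $\gamma$. Denote by $z_\delta$ the point whose coordinate $u$ or $u'$ is smaller by $\delta$. On these two segments respectively, define
\begin{align*}
U_p(z)&=\mb(\Psi(z))+\lim_{\delta\to0}\Bigl(\int_p^{z_\delta}G^*(w,z)\Psi(w)-\kappa\log\delta\;\Psi(z)\Bigr),\\
U_q(z)&=\mb(\Phi(z))+\lim_{\delta\to0}\Bigl(\int_{z_\delta}^q\Phi(w)G(w,z)+\kappa\log\delta\;\Phi(z)\Bigr).
\end{align*}

\begin{Prop}\label{prop:local}
We have
$$
U_p(z)=\Psi(z)\Bigl(r_{m_p}(y)+\int_{z_p}^z\nu_u\Bigr),\qquad
U_q(z)=\Bigl(-r_{m_q}(-y')+\int_z^{z_q}\nu_{u'}\Bigr)\Phi(z).
$$
\end{Prop}

\begin{proof}
Write $m=m_p$ and $U_p=\mb(\Psi)+J$. We identify points near $z_p$ with their coordinate $u$, and forms with functions.

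\emph{Step 1: a differential equation.} Since $K$ is closed, $\partial_zG^*(w,z)=\partial_wG(z,w)$. Integration by parts gives
$$
\partial_z\int_p^{z-\delta}G^*\Psi=\bigl((G+G^*)\Psi\bigr)\big|_{w=z-\delta}-\int_p^{z-\delta}G(z,w)\cA(w)\Psi(w).
$$
Substitute \eqref{eq:fay} into the last integral, use \eqref{eq:dint}, and let $\delta\to0$. We get
$$
J'=\cA J+K_u\Psi-\rho(\cA,\Psi).
$$
On the other hand, \eqref{eq:prod} gives $\mb(\Psi)'=\cA\,\mb(\Psi)+\mb(\cA)\Psi+\rho(\cA,\Psi)$. By \eqref{eq:diag}, the sum of these equations is $U_p'=\cA U_p+\nu_u\Psi$. Hence
$$
C=\Psi_p^{-1}\Bigl(U_p-\Psi\,r_m(y)-\Psi\int_0^z\nu_u\Bigr)
$$
is a constant matrix. We show that $C=0$ by letting $z\to0$.

\emph{Step 2: a simple pole.} Here $\Psi=F\,xz^y$, with $x=x_{p,0}$, $y=\kappa x$ small, and $F=1+O(z)$. From $\mb(xf(x))=xf'(x)$ we get
$$
\mb(\Psi)=\kappa\log z\cdot xz^y+O(z^{1/2}).
$$
Moreover,
$$
\lim_{\delta\to0}\Bigl(\int_0^{z-\delta}\frac{w^y\,dw}{w-z}-z^y\log\delta\Bigr)
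=z^y\Bigl(\int_0^1\frac{1-t^y}{1-t}\,dt-\log z\Bigr),
$$
and the last integral equals $\gE+\psi(1+y)$. The regular part of $G^*$ and the term $F-1$ contribute $O(z^{1/2})$ to $J$. Therefore $U_p=\Psi\,r_0(y)+O(z^{1/2})$. Since $y$ is small, $\Psi_p^{-1}=O(z^{-1/4})$, and so $C=0$.

\emph{Step 3: a multiple pole.} We need the asymptotics of $J$ on the whole sector \eqref{eq:sector}. There it is given by the convergent integral
\begin{equation}\label{eq:J}
J(z)=\int_p^z\Bigl(G^*(w,z)\Psi(w)-\frac{\kappa\Psi(z)}{w-z}\Bigr)dw-\kappa\log z\;\Psi(z).
\end{equation}
Put $\vartheta=\frac12\arg y_\alpha$. Decrease $\epsilon_0$ so that $m\epsilon_0+|\vartheta|<\pi/2$ and $F'$ is bounded near $0$ on the sector. We integrate along the path
$$
w^{-m}=z^{-m}+\sigma e^{-i\vartheta},\qquad\sigma\text{ decreasing from }\infty\text{ to }0 .
$$
Equivalently, $w=z(1+\tau)^{-1/m}$ with $\tau=\sigma e^{-i\vartheta}z^m$, and $|\arg\tau|$ is bounded away from $\pi$. Hence the path stays in the sector, leaves $0$ in the direction $\theta_\alpha$, and satisfies $w=O(z)$.

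Let $k=y_\alpha e^{-i\vartheta}/m$, so that $\arg k=\vartheta$ and $\mathrm{Re}\,k>0$. As $z\to0$ in the sector, we have, uniformly in $\sigma>0$,
$$
q_\alpha(w)-q_\alpha(z)=-\sigma\bigl(k+o(1)\bigr),\qquad
\frac{dw}{w-z}=\bigl(1+O(\tau)\bigr)\frac{d\sigma}{\sigma},\qquad
F(w)-F(z)=O(\sigma z^{m+1}).
$$
Since also $dw=O(z^{m+1})\,d\sigma$, it follows that
$$
G^*(w,z)\Psi(w)\,dw=\kappa\,\Psi(z)\,e^{-k\sigma}\frac{d\sigma}{\sigma}+o(1)\,e^{q_\alpha(z)}e^{-\sigma\mathrm{Re}\,k/2}\,d\sigma .
$$
Cut the path off at $\sigma=\sigma_0$. Up to terms which vanish as $\sigma_0\to0$,
$$
\int_\infty^{\sigma_0}e^{-k\sigma}\frac{d\sigma}{\sigma}=\gE+\log\frac{\sigma_0}{m}+\log y_\alpha-i\vartheta,
$$
$$
\int\frac{dw}{w-z}=\log\bigl(1-(1+\tau)^{-1/m}\bigr)\Big|_{\sigma=\sigma_0}=\log\frac{\sigma_0}{m}-i\vartheta+m\log z .
$$
Inserting these in \eqref{eq:J}, we obtain
$$
J=\kappa\bigl(\gE+\log y_\alpha-(m+1)\log z\bigr)\Psi+o(1)\,e^{q_\alpha}.
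$$

Next, $\mb(\Psi)=\mb(q_\alpha)\Psi+\mb(F\pi_\alpha)e^{q_\alpha}$. The convergence $F\to1$ is uniform near $X\oplus0$. By the Cauchy estimates, $\mb(F\pi_\alpha)\to\mb(\pi_\alpha)=0$. Therefore
$$
C=\bigl(\mb(q_\alpha)-\kappa(m+1)\log z\bigr)\pi_\alpha+\sum_{\alpha'}e^{q_\alpha-q_{\alpha'}}\,\pi_{\alpha'}\cdot o(1).
$$
The sector has opening greater than $\pi/m$. For each $\alpha'\ne\alpha$, it thus contains a ray on which $e^{q_\alpha-q_{\alpha'}}\to0$. Hence $\pi_{\alpha'}C=0$.

Multiplying by $\pi_\alpha$ instead, we see that $\mb(q_\alpha)-\kappa(m+1)\log z$ has a finite limit. It is a linear combination of $\log z$ and negative powers of $z$, so it is zero. Hence $\pi_\alpha C=0$ as well, and $C=0$.

\emph{Step 4: the other end.} Suppose first that $T=1$. Uniqueness of normalized solutions gives $\Psi_q^*=\Psi_q^{-1}$. Take the formula just proved, for the base point $(z_q,v')$ and the tuple $-X^{\mathsf T}$, and transpose it. By \eqref{eq:star}, its left hand side becomes $-U_q$ and its right hand side becomes $\bigl(r_{m_q}(-y')+\int_{z_q}^z\nu_{u'}\bigr)\Phi$, up to a common sign. This is the claim.

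In general, $\Phi(Tz)=\Phi_0(z)\chi^{-1}$, where $\chi=\chi(T)$ and $\Phi_0=\ell_q\Psi_q^{-1}$. We have
$$
\mb(\Phi_0\chi^{-1})=\bigl(\mb(\Phi_0)-\rho(\Phi_0,\chi)\bigr)\chi^{-1}.
$$
By \eqref{eq:Gmon} and \eqref{eq:dint}, the integral in $U_q$ acquires the extra term
$$
\int_z^q\Phi_0\,\rho(\cA,\chi)\chi^{-1}=\rho(\Phi_0,\chi)\chi^{-1}.
$$
The two extra terms cancel. So $U_q$, like $\Phi$, is multiplied on the right by $\chi^{-1}$.
\end{proof}

\subsection{Intersection terms and conclusion}

Choose points $P$ and $Q$ on the first and the last straight segment of $\gamma$. We take them so close to the poles that the part of $\gamma$ between them stays outside the discs $|u|<u(P)$ and $|u'|<u'(Q)$. If $p=q$, we take these two discs equal. Let $C_p$ and $C_q$ be chains inside the discs which define $\int_p^P$ and $\int_Q^q$, and which agree with $\gamma$ near $P$ and $Q$. Replace the two ends of $\gamma$ by $C_p$ and $C_q$.

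Write $R(z,w)=\rho(\cA(z),\cA(w))$. Equations \eqref{eq:prod} and \eqref{eq:dint} give
\begin{gather*}
d\bigl(\Phi\,\mb(\Psi)\bigr)=\Phi\,\mb(\cA)\Psi+\Phi(z)\int_p^zR(z,w)\Psi(w),\\
\rho\bigl(\Phi(Q),\Psi(Q)\bigr)=\int_{z=Q}^q\int_{w=p}^Q\Phi(z)R(z,w)\Psi(w).
\end{gather*}
Apply \eqref{eq:prod} to the product $\Phi(Q)\Psi(Q)$, and integrate the first equation from $P$ to $Q$. We obtain
\begin{equation}\label{eq:double}
\mb(\Phi\Psi)=\Phi(P)\,\mb(\Psi(P))+\mb(\Phi(Q))\,\Psi(Q)+\int_P^Q\Phi\,\mb(\cA)\Psi+\iint_\Delta\Phi R\Psi .
\end{equation}
Here $\Delta$ is the chain of pairs $(z,w)$ on the path such that $w$ precedes $z$, $z$ follows $P$, and $w$ precedes $Q$. It is oriented by $ds\wedge dt$, where $s$ and $t$ are the parameters of $z$ and $w$.

By Proposition \ref{prop:kernel}, the one-form $\Theta=\Phi(z)K(z,w)\Psi(w)$ satisfies
$$
d\Theta=-\Phi(z)R(z,w)\Psi(w),
$$
where $dz\,dw$ is read as $dz\wedge dw$. Remove from $\Delta$ the strip $s-t<\delta$, and a small disc around each other point where $z$ and $w$ have the same image in $\Sigma$. We apply Stokes' theorem. The ends of $C_p$ and $C_q$ at the poles give no boundary terms. The remaining terms are of four kinds.

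\emph{The sides $z=P$ and $w=Q$.} They give
$$
\Phi(P)\int_p^{P_\delta}G^*(w,P)\Psi(w)+\Bigl(\int_{Q_\delta}^q\Phi(z)G(z,Q)\Bigr)\Psi(Q).
$$
The two terms in $\log\delta$ cancel. Together with the first two terms of \eqref{eq:double}, the limit is $\Phi(P)U_p(P)+U_q(Q)\Psi(Q)$.

\emph{The diagonal.} In the limit it gives $\int_P^Q\Phi\bigl(K_u+\kappa\,d\log du(\dot\gamma)\bigr)\Psi$. Add the third term of \eqref{eq:double} and use \eqref{eq:diag}. The result is $\Phi\Psi$ times the part of the integral \eqref{eq:rot} between $P$ and $Q$. By Proposition \ref{prop:local}, the terms found so far add up to
\begin{equation}\label{eq:sum}
\ell_q\bigl(H\,r_{m_p}(y)+\rot(\gamma)H-r_{m_q}(-y')H\bigr)\ell_p .
\end{equation}

\emph{The double points of $\gamma$.} At the $l$-th double point we have $z=T'w$ for some deck transformation $T'$. The map $(s,t)\mapsto u(\gamma(s))-u(\gamma(t))$ has local degree $\epsilon_l$ there. By \eqref{eq:Kpole}, the contribution is
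$$
\epsilon_l\,\Phi(T'w)\,\chi(T')\,\Psi(w)=\epsilon_l\,\ell_qH(\gamma_l)\ell_p .
$$

\emph{The intersections of $C_p$ with $C_q$.} These occur only for $p=q$, and they contribute by the same rule as double points.

If $m_p=0$, take the circle in $C_p$ smaller than the circle in $C_q$. The latter then crosses the outgoing segment of $C_p$ once, with sign $+1$. With $x=x_{p,0}$ and $H_+=e^xH_-$, the contribution is
$$
(1-e^{-x})^{-1}xH_-x=x\,c\,x+x .
$$
The extra term $x$ is the last term in Lemma \ref{lem:frame}.

If $m_p\ge1$, pass to the universal cover of the punctured disc. The chain $C_p$ runs from the angle $\theta_\alpha$ at the center to the angle $0$ at the boundary. The lifts of $C_q$ run from $\varphi+2\pi k$ at the boundary to $\varphi+\theta_\beta'+2\pi k$ at the center. If $\varphi+\theta'_\beta-\theta_\alpha$ equals $0$ or $2\pi$, we move the ray $\theta'_\beta$ slightly so that this number lies in $(0,2\pi)$. This does not change the integrals.

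The value of $\Phi\Psi$ at an intersection depends only on $k$. Since $|\theta'_\beta-\theta_\alpha|<\pi$, the intersection number is nonzero in just two cases. It is $-1$ for $k=0$ if $\varphi+\theta'_\beta-\theta_\alpha<0$, and it is $+1$ for $k=-1$ if $\varphi+\theta'_\beta-\theta_\alpha>2\pi$. The corresponding values are $\pi_\beta H_+\pi_\alpha$ and $\pi_\beta H_-\pi_\alpha$. So the contribution is $\pi_\beta\,c\,\pi_\alpha$.

Add the intersection terms to \eqref{eq:sum} and compare with Lemma \ref{lem:frame}. This gives \eqref{eq:main} multiplied by $\ell_q$ on the left and by $\ell_p$ on the right. At a simple pole this factor is invertible. At a multiple pole we sum over all projectors, which add up to the identity. This proves Theorem \ref{Th:main}. \qed

\end{document}
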